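\documentclass[reqno]{amsart}
\usepackage{amssymb,enumitem,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\osc}{osc}
\setlist[enumerate]{label=\textnormal{(\roman*)}}

\begin{document}

\title[A short proof of mixed norm estimates for Stokes equations]{A short proof of the mixed norm estimates for nonstationary Stokes equations with rough viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

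\begin{abstract}
Dong and Kwon proved that nonstationary Stokes equations, in divergence or nondivergence form, are solvable in weighted mixed norm Sobolev spaces when the viscosity is measurable in time and has small mean oscillation in space. They also proved interior and boundary regularity in mixed norms. We give short proofs of these theorems. The only parabolic theory that we quote concerns scalar equations whose coefficients depend on time alone. The local theorems follow from an estimate with a bounded weight, without approximation and without the global theorems.
\end{abstract}

\maketitle

\section{Introduction}

We study the nonstationary Stokes equations with variable viscosity in a cylindrical domain of $\R^{d+1}$, $d\ge2$, in nondivergence form
\begin{equation}\label{eq:nondiv}
\partial_tu-a^{ij}(t,x)D_{ij}u+\nabla p=f,\qquad \Div u=g,
\end{equation}
and in divergence form
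\begin{equation}\label{eq:div}
\partial_tu-D_i(a^{ij}(t,x)D_ju)+\nabla p=\Div\mathbf F,\qquad \Div u=g.
\end{equation}
The unknowns are the velocity $u$ and the pressure $p$. Repeated indices are summed, and $(\Div\mathbf F)^k=D_iF^{ki}$. The coefficients are measurable and, for some $\nu\in(0,1)$ and all $\xi\in\R^d$,
\begin{equation}\label{eq:elliptic}
a^{ij}\xi_i\xi_j\ge\nu|\xi|^2,\qquad |a^{ij}|\le\nu^{-1}.
\end{equation}

For constant viscosity, global $L_q$-estimates go back to Solonnikov \cite{So77}. Mixed norms were treated by Giga--Sohr \cite{GS} and Muckenhoupt weights by Fr\"ohlich \cite{Fr}. Solonnikov \cite{So01} and Abels \cite{Ab} allowed variable viscosity with Sobolev regularity in $x$.

Local estimates are more delicate, because solutions gain no regularity in time (Serrin \cite{Se}). Interior mixed-norm estimates without the pressure were proved for constant viscosity by Chen--Strain--Yau--Tsai \cite{CSYT}. Dong--Phan \cite{DP} extended them, as a priori estimates, to coefficients with small mean oscillation in $x$. R.~Dong--Li--Wang \cite{DLW} proved interior $L_q$-regularity for coefficients that are H\"older continuous in $x$. At a flat boundary such estimates fail under the no-slip condition \cite{CK}, but Dong--Kim--Phan \cite{DKP} obtained them, again a priori, under the Lions conditions.

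For coefficients with small mean oscillation in $x$, Dong--Kwon \cite{DKw} proved that \eqref{eq:nondiv} and \eqref{eq:div} are solvable in weighted mixed-norm spaces on $(0,T)\times\R^d$. They used this to turn the a priori estimates of \cite{DP,DKP} into regularity theorems. Their later paper \cite{DKw2} treats spatial $C^1$ and $C^2$ estimates under a Dini condition. We know of no other proof of the theorems of \cite{DKw}.

Our aim is to prove the five main theorems of \cite{DKw}, in full generality, by a much shorter argument. The original proof first solves the Stokes equations with coefficients $a^{ij}(t)$. This result and Bogovski\u{\i}'s operator give a mean oscillation estimate for each form of the equations. A partition of unity in time then leaves a lower order term, which is removed by a separate argument for each form. For the local theorems, the solution is mollified, the error is corrected with the global theorems, the estimates of \cite{DP,DKP} are applied, and a limit is taken. We need none of these constructions, and we quote no result about Stokes equations.

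Here is an outline. Let $m=2$ for \eqref{eq:nondiv} and $m=1$ for \eqref{eq:div}, and let $\omega$ be the vorticity. Once the coefficients are frozen in $x$, the function $D^{m-1}\omega$ solves the same scalar equation in both cases. This gives one mean oscillation estimate, in which $p$ and $g$ do not appear.

In the whole space, this estimate bounds the norm of $D^mu$ up to time $S$ by the force and the same norm up to time $S-\tau$, for a fixed $\tau>0$. No lower order term arises. The datum $g$ enters only when $a^{ij}=\delta^{ij}$, where the pressure is explicit.

In the local theorems, the difficulty is that $\|D^mu\|_{L_{s,q}}$ is not known to be finite and so cannot be absorbed. We estimate instead in $L_\sigma(\mu)$, where $\sigma$ is close to $1$ and $\mu$ is a \emph{bounded} $A_1$ weight. This norm is finite by hypothesis, and the supremum over suitable $\mu$ recovers the mixed norm.

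Several ingredients are borrowed. The sharp function method is due to Krylov \cite{Kr}, and it was applied to the vorticity in \cite{DP,DKw}. Splitting the vorticity rather than the velocity appears in \cite{DLW}, within a level set argument. The smallness of a thin time slab in a large cylinder is used in \cite{DKw}, as is, for \eqref{eq:div}, the classical formula for the pressure. The weight $\mu$ comes from the iteration of Rubio de Francia \cite{RdF}; truncated weights serve a related purpose for elliptic systems in \cite{BDS}. The boundary value problems for the vorticity are taken from \cite{DKP}.

Section \ref{sec:main} states the theorems and Section \ref{sec:prelim} lists the tools. The mean oscillation estimate is proved in Section \ref{sec:osc}. Sections \ref{sec:global}, \ref{sec:interior}, and \ref{sec:boundary} treat the whole space, the interior, and the boundary.

\section{Notation and main results}\label{sec:main}

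\subsection{Notation and assumptions}
A \emph{cylinder} is a set $Q=Q_r(t,x)=(t-r^2,t)\times B_r(x)$. We put $\kappa Q=Q_{\kappa r}(t,x)$, $Q_r=Q_r(0,0)$, and $Q^+=Q\cap\{x_d>0\}$, where $x=(x',x_d)$. The average of $h$ over $A$ is $(h)_A$, and $\osc_Ah=(|h-(h)_A|)_A$ is its mean oscillation. Note that
\begin{equation}\label{eq:subset}
\osc_Ah\le 2\,\frac{|A'|}{|A|}\osc_{A'}h\qquad\text{if }A\subset A'.
\end{equation}

Let $1<s,q<\infty$. Throughout, $w=w_1(x)w_2(t)$, where the Muckenhoupt constants satisfy $[w_1]_{A_q(\R^d)}\le K_0$ and $[w_2]_{A_s(\R)}\le K_0$. We set
\[
\|h\|_{L_{s,q,w}}=\Big(\int\Big(\int|h|^qw_1\,dx\Big)^{s/q}w_2\,dt\Big)^{1/s}.
\]
We omit $w$ when $w=1$, in which case the exponent $1$ is allowed, and we write one exponent when $s=q$. The same symbols serve for scalars, vectors, and matrices. We use the spaces
\begin{align*}
W^{0,1}_{s,q,w}&=\{u: u,Du\in L_{s,q,w}\},\\
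W^{1,2}_{s,q,w}&=\{u: u,Du,D^2u,u_t\in L_{s,q,w}\},\\
\cH^1_{s,q,w}&=\{u\in W^{0,1}_{s,q,w}: u_t=h^0+D_ih^i\text{ with }h^0,\dots,h^d\in L_{s,q,w}\},\\
\tilde W^{1,2}_{q}&=\{u: u,Du,D^2u\in L_q,\ u_t\in L_1\},
\end{align*}
with their natural norms.

Let $\R^d_T=(0,T)\times\R^d$ and $\X_T=(-\infty,T)\times\R^d$. Functions on $\R^d_T$ are always extended by zero to $\X_T$. A ring, as in $\mathring W^{1,2}_{s,q,w}(\R^d_T)$, means that the extension lies in the corresponding space on $\X_T$. This expresses the zero initial condition.

A \emph{strong solution} of \eqref{eq:nondiv} is a pair $(u,p)\in W^{1,2}_{1,\mathrm{loc}}\times W^{0,1}_{1,\mathrm{loc}}$ satisfying the equations a.e. A \emph{weak solution} of \eqref{eq:div} is a field $u\in W^{0,1}_{1,\mathrm{loc}}$ with $\Div u=g$ that satisfies the first equation when tested against smooth, compactly supported, divergence-free fields.

A measurable matrix $b=(b^{ij}(t))$ satisfying \eqref{eq:elliptic} is called \emph{simple}.

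\begin{assumption}[$\delta$]\label{as:int}
There is $R_0\in(0,1/4)$ such that each cylinder $Q$ of radius less than $R_0$ admits a simple $b$ with $(|a^{ij}-b^{ij}|)_Q\le\delta$ for all $i,j$.
\end{assumption}

\begin{assumption}[$\delta$]\label{as:bdry}
The same holds with averages over $Q^+$, for the cylinders $Q=Q_r(t,x)$ with $r<R_0$ and $(t,x)\in\overline{Q_2^+}$.
\end{assumption}

\subsection{Main results}
All five theorems below are due to Dong--Kwon \cite{DKw}. In the first two, $0<T<\infty$, all spaces are taken over $\R^d_T$, and $N=N(d,s,q,K_0,\nu,R_0,T)$.

\begin{theorem}\label{thm:A}
There is $\delta=\delta(d,\nu,s,q,K_0)\in(0,1)$ for which Assumption \ref{as:int} $(\delta)$ implies the following. Let $f,G\in L_{s,q,w}$ be vector fields, and let $g\in\mathring\cH^1_{s,q,w}$ satisfy $g_t=\Div G$ in $\X_T$ in the sense of distributions. Then \eqref{eq:nondiv} has a strong solution with $u\in\mathring W^{1,2}_{s,q,w}$ and $\nabla p\in L_{s,q,w}$. The pair $(u,\nabla p)$ is unique, and
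\[
\|u\|_{W^{1,2}_{s,q,w}}+\|\nabla p\|_{L_{s,q,w}}\le N\big(\|f\|_{L_{s,q,w}}+\|Dg\|_{L_{s,q,w}}+\|G\|_{L_{s,q,w}}\big).
\]
\end{theorem}

\begin{theorem}\label{thm:C}
There is $\delta=\delta(d,\nu,s,q,K_0)\in(0,1)$ for which Assumption \ref{as:int} $(\delta)$ implies the following. Let $\mathbf F,G\in L_{s,q,w}$ be matrix fields, and let $g\in L_{s,q,w}$ satisfy $g_t=D_{ij}G^{ij}$ in $\X_T$ in the sense of distributions. Then exactly one pair $(u,p)\in\mathring\cH^1_{s,q,w}\times L_{s,q,w}$ solves \eqref{eq:div} in $\X_T$ in the same sense, and
\[
\|u\|_{\cH^1_{s,q,w}}+\|p\|_{L_{s,q,w}}\le N\big(\|\mathbf F\|_{L_{s,q,w}}+\|g\|_{L_{s,q,w}}+\|G\|_{L_{s,q,w}}\big).
\]
\end{theorem}

In the next three theorems, $1<q_0<\infty$, the number $\delta=\delta(d,s,q,q_0,\nu)>0$ is sufficiently small, and $N=N(d,s,q,q_0,\nu,R_0)$.

\begin{theorem}\label{thm:B}
Suppose Assumption \ref{as:int} $(\delta)$ holds. Let $(u,p)\in\tilde W^{1,2}_{q_0}(Q_1)\times W^{0,1}_1(Q_1)$ be a strong solution of \eqref{eq:nondiv} with $f\in L_{s,q}(Q_1)$ and $g\in W^{0,1}_{s,q}(Q_1)$. Then $D^2u\in L_{s,q}(Q_{1/2})$ and
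\[
\|D^2u\|_{L_{s,q}(Q_{1/2})}\le N\big(\|u\|_{L_{s,1}(Q_1)}+\|f\|_{L_{s,q}(Q_1)}+\|Dg\|_{L_{s,q}(Q_1)}\big).
\]
\end{theorem}

\begin{theorem}\label{thm:D}
Suppose Assumption \ref{as:int} $(\delta)$ holds. Let $u\in W^{0,1}_{q_0}(Q_1)$ be a weak solution of \eqref{eq:div} with $\mathbf F,g\in L_{s,q}(Q_1)$. Then
\[
\|Du\|_{L_{s,q}(Q_{1/2})}\le N\big(\|u\|_{L_{s,1}(Q_1)}+\|\mathbf F\|_{L_{s,q}(Q_1)}+\|g\|_{L_{s,q}(Q_1)}\big).
\]
In particular, $Du\in L_{s,q}(Q_{1/2})$ whenever $u\in L_{s,1}(Q_1)$.
\end{theorem}

\begin{theorem}\label{thm:E}
Theorem \ref{thm:B} remains true with $Q_1^+$, $Q_{1/2}^+$, and Assumption \ref{as:bdry} in place of $Q_1$, $Q_{1/2}$, and Assumption \ref{as:int}, provided that $u$ satisfies the Lions conditions
\begin{equation}\label{eq:Lions}
D_du^1=\dots=D_du^{d-1}=u^d=0\quad\text{on }Q_1\cap\{x_d=0\}.
\end{equation}
\end{theorem}

\begin{remark}
In the statement of Theorem \ref{thm:A} in \cite{DKw}, the weight is missing from the norm of $f$; the proof there gives the form above. In Theorems \ref{thm:B} and \ref{thm:E}, $u\in L_{s,1}$ because $u,u_t\in L_1$. In Theorem \ref{thm:D} this condition, which is also assumed in the proof in \cite{DKw}, cannot be dropped when $s>q_0$. Indeed, take Serrin's solution $u=c(t)\nabla h(x)$ with $h$ harmonic and $c\in L_{q_0}\setminus L_s$.
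\end{remark}

\section{Preliminaries}\label{sec:prelim}

\subsection{Maximal functions and Riesz transforms}
For $h$ defined on $\X_S$, let
\[
M_\theta h(z)=\sup_Q\,(|h|^\theta)_Q^{1/\theta},\qquad h^\#(z)=\sup_Q\,\osc_Qh,
\]
where $Q$ runs over the cylinders with $z\in Q\subset\X_S$. We write $M=M_1$, and $M^x$ for the Hardy--Littlewood maximal operator in $x$.

A \emph{parabolic cube} $C$ of side $\rho$ is the product of a time interval of length $\rho^2$ and a cube of side $\rho$. It lies in the cylinder $Q_C$ of radius $d\rho$ with the same axis and top, and $|Q_C|\le N(d)|C|$. We let $h_C^\#(z)$ be the supremum of $\osc_{C'}h$ over the dyadic parabolic subcubes $C'\ni z$ of $C$, including $C$ itself.

The next lemma contains the weighted Hardy--Littlewood and Fefferman--Stein theorems. Part (i) is \cite[Corollaries 2.6 and 2.7]{DK18}, combined with the fact that $w_1\in A_{q/\theta}$ and $w_2\in A_{s/\theta}$ for some $\theta>1$ \cite[Chapter 7]{Gr}. Part (ii) is \cite[Theorems 2.2 and 2.3]{DK18} for $A_1$ weights.

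\begin{lemma}\label{lem:FS}\leavevmode
\begin{enumerate}
\item There are $\theta>1$ and $N$, depending only on $d,s,q,K_0$, such that every $h\in L_{s,q,w}(\X_S)$ satisfies $\|M_\theta h\|\le N\|h\|$ and $\|h\|\le N\|h^\#\|$ in the norm of that space.
\item Let $1<\theta<\sigma<\infty$, and let $\mu$ be a weight on $\X_0$ with $M\mu\le\Lambda\mu$. For $h\in L_\sigma(\mu)$ and every parabolic cube $C\subset\X_0$,
\[
\|M_\theta h\|_{L_\sigma(\mu)}\le N\|h\|_{L_\sigma(\mu)},\qquad
\|h\|_{L_\sigma(C,\mu)}\le N\|h_C^\#+(|h|)_C\|_{L_\sigma(C,\mu)},
\]
where $N=N(d,\theta,\sigma,\Lambda)$.
\end{enumerate}
\end{lemma}

The operators $M^x$ and $\cR_{ij}=D_{ij}\Delta^{-1}$ are bounded on $L_q(\R^d,w_1)$, with bounds depending only on $d,q,K_0$ \cite[Chapter 7]{Gr}. For $h\in L_q(\R^d,w_1)$ and vector fields $v\in W^1_q(\R^d,w_1)$,
\begin{gather}
\Delta\cR_{ij}h=D_{ij}h,\qquad D_k\cR_{ij}h=D_i\cR_{kj}h,\label{eq:Riesz}\\
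D_jv^k=\cR_{jl}(D_lv^k-D_kv^l)+\cR_{jk}\Div v.\label{eq:divcurl}
\end{gather}
These identities hold for test functions by the Fourier transform, and in general by density.

\subsection{Scalar equations with simple coefficients}
For simple $b$, put $P_b=\partial_t-b^{ij}(t)D_{ij}$. The following is a special case of \cite[Theorem 5.2 and Section 8]{DK18}. We use it with weights only for the heat equation.

\begin{lemma}\label{lem:heat}
For each $h\in L_{s,q,w}(\R^d_T)$, exactly one $v\in\mathring W^{1,2}_{s,q,w}(\R^d_T)$ solves $P_bv=h$, and $\|v\|_{W^{1,2}_{s,q,w}}\le N(d,s,q,K_0,\nu,T)\|h\|_{L_{s,q,w}}$.
\end{lemma}

We also need two standard facts about distributional solutions.

\begin{lemma}\label{lem:caloric}\leavevmode
\begin{enumerate}
\item If $V\in L_{s,q,w}(\R^d_T)$ and $P_bV=0$ in $\X_T$, then $V=0$.
\item If $V\in L_q(Q_1)$ and $P_bV=0$ in $Q_1$, then
\[
|V|+|DV|+|V_t|\le N(d,\nu)\|V\|_{L_1(Q_1)}\quad\text{in }Q_{1/2}.
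\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Convolution in $x$ with a test function is dominated by a multiple of $M^x$. Hence the spatial mollifications of $V$ lie in $\mathring W^{1,2}_{s,q,w}$, and they vanish by Lemma \ref{lem:heat}.

(ii) Let $\eta$ be a cutoff that equals $1$ on $Q_{3/4}$ and $0$ near the parabolic boundary of $Q_1$. Then
\[
P_b(\eta V)=(\eta_t+b^{ij}D_{ij}\eta)V-(b^{ij}+b^{ji})D_i(VD_j\eta).
\]
By (i), $\eta V$ is given by Duhamel's formula, whose kernel is the Gaussian in $x-y$ with covariance $\int_{t'}^t(b+b^{\top})$. All its spatial derivatives are bounded for $(t,x)\in Q_{1/2}$ and $(t',y)\in Q_1\setminus Q_{3/4}$. This bounds $V$, $DV$, $D^2V$, and hence $V_t$.
\end{proof}

\section{A mean oscillation estimate for the vorticity}\label{sec:osc}

We treat \eqref{eq:nondiv} and \eqref{eq:div} together by setting
\[
\begin{array}{lllll}
\text{for \eqref{eq:nondiv}:}& m=2,& F=f,& \cD=\mathrm{id},& (a\cdot D^2u)^k=a^{ij}D_{ij}u^k;\\[2pt]
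\text{for \eqref{eq:div}:}& m=1,& F=\mathbf F,& \cD=\Div,& (a\cdot Du)^{ki}=a^{ij}D_ju^k.
\end{array}
\]
From now on,
\[
U=D^mu,\qquad \omega^{kl}=D_lu^k-D_ku^l,\qquad W=D^{m-1}\omega,
\]
so that $|W|\le2|U|$. In both cases the momentum equation is
\begin{equation}\label{eq:unified}
\partial_tu+\nabla p=\cD(a\cdot U+F).
\end{equation}

\begin{lemma}\label{lem:osc}
Given $\theta>1$ and $\varepsilon\in(0,1)$, there are $\delta\in(0,1)$, $\kappa\ge2$, and $N_0$, depending only on $d,\nu,\theta,\varepsilon$, with the following property. Let $Q$ be a cylinder such that $(|a^{ij}-b^{ij}|)_{\kappa Q}\le\delta$ for some simple $b$. If $u$ is a strong or weak solution of \eqref{eq:unified} in $\kappa Q$ and $U,F\in L_\theta(\kappa Q)$, then
\begin{equation}\label{eq:osc}
\osc_QW\le\varepsilon(|U|^\theta)_{\kappa Q}^{1/\theta}+N_0(|F|^\theta)_{\kappa Q}^{1/\theta}.
\end{equation}
\end{lemma}

\begin{proof}
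By translation and scaling, assume $\kappa Q=Q_1$. Put $H=F+(a-b)\cdot U$ and $\gamma=(1+\theta)/2$. Since $a-b$ is bounded, H\"older's inequality gives
\begin{equation}\label{eq:H}
\|H\|_{L_\gamma(Q_1)}\le N\|F\|_{L_\theta(Q_1)}+N\delta^{1/\gamma-1/\theta}\|U\|_{L_\theta(Q_1)}.
\end{equation}
As $b$ does not depend on $x$, the equation reads $P_bu+\nabla p=\cD H$. Testing with the divergence-free fields $(D_l\psi)e_k-(D_k\psi)e_l$ gives
\[
P_b\,\omega^{kl}=D_l(\cD H)^k-D_k(\cD H)^l.
\]
The operator $\cD$ has order $2-m$. Applying $D^{m-1}$, we therefore find in both cases that
\[
P_bW=D_{ij}h^{ij}\quad\text{in }Q_1,
\]
where the components of $h^{ij}$ are fixed linear combinations of those of $H$.

Solve $P_bv^{ij}=h^{ij}1_{Q_1}$ in $(-1,0)\times\R^d$ by Lemma \ref{lem:heat}, and let $W_1=D_{ij}v^{ij}$. Then $\|W_1\|_{L_\gamma(Q_1)}\le N\|H\|_{L_\gamma(Q_1)}$ and $P_b(W-W_1)=0$ in $Q_1$. Since $Q=Q_{1/\kappa}$, Lemma \ref{lem:caloric}(ii) yields
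\begin{equation}\label{eq:split}
\begin{aligned}
\osc_QW&\le N\kappa^{-1}\|W-W_1\|_{L_1(Q_1)}+2(|W_1|)_Q\\
&\le N\kappa^{-1}\|U\|_{L_\theta(Q_1)}+N\kappa^{d+2}\|H\|_{L_\gamma(Q_1)}.
\end{aligned}
\end{equation}
Insert \eqref{eq:H}, take $\kappa$ large, and then take $\delta$ small.
\end{proof}

\section{Stokes equations in the whole space}\label{sec:global}

This section proves Theorems \ref{thm:A} and \ref{thm:C}. Here $\|\cdot\|$ is the norm of $L_{s,q,w}(\R^d_T)$, and solutions are understood in the classes named in those theorems. We need an a priori estimate only for $g=0$.

\begin{proposition}\label{prop:apriori}
There is $\delta=\delta(d,\nu,s,q,K_0)\in(0,1)$ such that, under Assumption \ref{as:int} $(\delta)$, every solution of \eqref{eq:unified} with $\Div u=0$ satisfies
\[
\|U\|\le N(d,s,q,K_0,\nu,R_0,T)\|F\|.
\]
\end{proposition}

\begin{proof}
Take $\theta$ from Lemma \ref{lem:FS}(i). For an $\varepsilon$ to be fixed below, take $\delta,\kappa,N_0$ from Lemma \ref{lem:osc}, and define $\tau>0$ by $(\tau\kappa^2/R_0^2)^{1-1/\theta}=\varepsilon$. For $S\le T$, let $E(S)=\|U1_{\X_S}\|$.

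Consider a cylinder $Q\subset\X_S$ of radius $r$. If $r<R_0/\kappa$, then \eqref{eq:osc} holds. Otherwise, the part of $Q$ where $t\ge S-\tau$ has measure at most $\tau\kappa^2R_0^{-2}|Q|$, and H\"older's inequality gives
\[
\osc_QW\le4(|U|)_Q\le4\varepsilon(|U|^\theta)_Q^{1/\theta}+4(|U|1_{\X_{S-\tau}})_Q.
\]
Therefore
\[
W^\#\le4\varepsilon M_\theta U+N_0M_\theta F+4M_\theta(U1_{\X_{S-\tau}})\quad\text{in }\X_S.
\]
By \eqref{eq:divcurl} with $v=D^{m-1}u$, followed by Lemma \ref{lem:FS}(i),
\[
E(S)\le N\|W1_{\X_S}\|\le N_1\big(\varepsilon E(S)+N_0\|F\|+E(S-\tau)\big),
\]
where $N_1=N_1(d,s,q,K_0)\ge1$. The choice $\varepsilon=1/(2N_1)$ gives
\[
E(S)\le2N_1\big(N_0\|F\|+E(S-\tau)\big).
\]
Since $E(S)=0$ for $S\le0$, applying this $\lceil T/\tau\rceil$ times bounds $E(T)$.
\end{proof}

\begin{lemma}\label{lem:Laplace}
Let $a=I$ be the identity matrix. For data $(F,g,G)$ as in Theorem \ref{thm:A} or \ref{thm:C}, there is a solution that depends linearly on the data and satisfies the estimate of that theorem.
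\end{lemma}

\begin{proof}
Let $m=2$. By \eqref{eq:Riesz}, the field with components $\cR_{kl}(F^l-G^l)+D_kg$ is curl-free. It is thus $\nabla p$, where $p\in W^{0,1}_{1,\mathrm{loc}}$ is normalized by $(p(t,\cdot))_{B_1}=0$. Let $u$ be the solution of $(\partial_t-\Delta)u=F-\nabla p$ from Lemma \ref{lem:heat}.

Let $m=1$. Put $p=\cR_{kl}(F^{kl}-G^{kl})+g$ and $u=\Div v$, where the matrix field $v$ is the solution of $(\partial_t-\Delta)v=F-pI$ from Lemma \ref{lem:heat}.

In both cases $(u,p)$ lies in the required class, satisfies the estimate, and solves \eqref{eq:unified}. By \eqref{eq:Riesz} and the relation between $g$ and $G$, we have $\Delta p=\Div\cD F-g_t+\Delta g$ in $\X_T$. Hence $(\partial_t-\Delta)(\Div u-g)=0$ in $\X_T$, and $\Div u=g$ by Lemma \ref{lem:caloric}(i).
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:C}]
Let $U[h]$ and $U_0$ denote $D^mu$ for the solutions in Lemma \ref{lem:Laplace} with data $(h,0,0)$ and $(0,g,G)$, respectively. The operator $\cK h=(a-I)\cdot U[h]$ is bounded on $L_{s,q,w}$.

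For $0\le\lambda\le1$, the matrix $a_\lambda=I+\lambda(a-I)$ satisfies \eqref{eq:elliptic} and Assumption \ref{as:int} $(\delta)$. The solution with data $(h,0,0)$ also solves \eqref{eq:unified} with coefficients $a_\lambda$ and force $h-\lambda\cK h$. By Proposition \ref{prop:apriori},
\[
\|h\|\le\|h-\lambda\cK h\|+N\|U[h]\|\le N\|h-\lambda\cK h\|,
\]
uniformly in $\lambda$. By the method of continuity, $1-\cK$ has an inverse of norm at most $N$. Set
\[
h=(1-\cK)^{-1}\big(F+(a-I)\cdot U_0\big),
\]
and let $(u,p)$ be the solution in Lemma \ref{lem:Laplace} with data $(h,g,G)$. Then $U=U[h]+U_0$, so $h=F+(a-I)\cdot U$. Thus $(u,p)$ solves \eqref{eq:unified} with $\Div u=g$. The estimate follows from Lemma \ref{lem:Laplace}, because $\|h\|\le N(\|F\|+\|D^{m-1}g\|+\|G\|)$.

For the difference of two solutions, Proposition \ref{prop:apriori} gives $D^mu=0$. An $A_q$ weight has infinite mass, so $L_q(\R^d,w_1)$ contains no nonzero constant. Hence $u=0$ and $\nabla p=0$, and also $p=0$ when $m=1$.
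\end{proof}

\section{Interior mixed-norm derivative estimates}\label{sec:interior}

In this section the maximal functions are taken in $\X_0$. We use the equation only through the following consequence of \eqref{eq:osc}:
\begin{equation}\label{eq:pointwise}
\osc_QW\le\varepsilon M_\theta(U1_{\kappa Q})(z)+N_0M_\theta(F1_{\kappa Q})(z)\quad\text{for all }z\in Q.
\end{equation}

\begin{proposition}\label{prop:local}
Let $1<\theta<\sigma<\min\{s,q\}$. There is $\varepsilon=\varepsilon(d,s,q,\theta,\sigma)\in(0,1)$ with the following property. Let $u$ be a vector field with $u,\dots,D^mu\in L_\sigma(Q_1)$, and put $g=\Div u$. Suppose that, for some $\kappa\ge1$, $N_0$, and $R_0\in(0,1)$, the bound \eqref{eq:pointwise} holds for every cylinder $Q$ of radius less than $R_0/\kappa$ with $\kappa Q\subset Q_1$. Then $\|U\|_{L_{s,q}(Q_{1/2})}\le N'J$, where
\[
J=\|u\|_{L_{s,1}(Q_1)}+\|F\|_{L_{s,q}(Q_1)}+\|D^{m-1}g\|_{L_{s,q}(Q_1)}
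\]
and $N'=N'(d,s,q,\theta,\sigma,\kappa,N_0,R_0)$.
\end{proposition}

\begin{proof}
We may assume $J<\infty$. Constants denoted by $N$ depend only on $d,s,q,\theta,\sigma$.

\emph{Step 1: a bounded weight.} Let $Z=L_{(s/\sigma)',(q/\sigma)'}(\X_0)$, where the primes denote conjugate exponents. By duality and monotone convergence, it suffices to show that
\begin{equation}\label{eq:goal}
\int_{Q_{1/2}}|U|^\sigma\phi\le(N'J)^\sigma
\end{equation}
for every bounded $\phi\ge0$ with $\|\phi\|_Z=1$. The sublinear operator $\mathcal M=M+M^x$ is bounded on $Z$ and on $L_\infty$. Let $\Lambda/2$ bound both norms, and put
\[
\mu=\sum_{j=0}^\infty\Lambda^{-j}\mathcal M^j\phi.
\]
Then
\[
\phi\le\mu\le2\|\phi\|_{L_\infty},\qquad\|\mu\|_Z\le2,\qquad M\mu+M^x\mu\le\Lambda\mu.
\]
So Lemma \ref{lem:FS}(ii) applies to $\mu$, and $\mu(t,\cdot)\in A_1(\R^d)\subset A_\sigma(\R^d)$ uniformly for a.e.\ $t$. Write $\|\cdot\|_{(r)}$ for the norm of $L_\sigma(Q_r,\mu)$. H\"older's inequality and the boundedness of $\mu$ give
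\begin{equation}\label{eq:finite}
\|h\|_{(1)}\le2\|h\|_{L_{s,q}(Q_1)}\ \text{ for all }h,\qquad\|U\|_{(1)}<\infty.
\end{equation}
In the next two steps, fix $1/2\le r<R\le1$ and let $r'=(r+R)/2$.

\emph{Step 2: the vorticity.} Tile $\X_0$ by parabolic cubes of side $\rho=R_0(R-r)/(4d\kappa)$, and let $C$ be a tile meeting $Q_{r'}$. For each dyadic subcube $C'$ of $C$, the cylinder $\kappa Q_{C'}$ has radius less than $R_0$ and lies in $Q_{r'+2d\kappa\rho}\subset Q_R$. By \eqref{eq:subset} and \eqref{eq:pointwise},
\[
W_C^\#\le NY\ \text{ in }C,\qquad Y:=\varepsilon M_\theta(U1_{Q_R})+N_0M_\theta(F1_{Q_1}).
\]
Choose $\psi\in C_0^\infty(C)$ with $\int\psi=1$ and $|\psi|+\rho^m|D^m\psi|\le N|C|^{-1}$. Moving the $m$ derivatives in $W$ onto $\psi$, we get
\[
(|W|)_C\le N\osc_CW+\Big|\int W\psi\Big|\le NY+N\rho^{-d-4}\|u\|_{L_1(Q_1)}\quad\text{in }C.
\]
Apply the second inequality of Lemma \ref{lem:FS}(ii) on each such tile and sum the $\sigma$th powers. The first inequality of that lemma and \eqref{eq:finite} then give
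\begin{equation}\label{eq:W}
\|W\|_{(r')}\le N\varepsilon\|U\|_{(R)}+N'(R-r)^{-d-4}J.
\end{equation}

\emph{Step 3: the velocity.} Fix $t\in(-r^2,0)$. Define $V$, with the same indices as $U=(D_jD^{m-1}u^k)$, by
\[
V=\cR_{jl}\big(1_{B_{r'}}D^{m-1}\omega^{kl}\big)+\cR_{jk}\big(1_{B_{r'}}D^{m-1}g\big).
\]
Since $\Delta u^k=D_l\omega^{kl}+D_kg$, \eqref{eq:Riesz} shows that $U-V$ is harmonic in $B_{r'}$ for a.e.\ $t$. Let $\zeta$ be a radial mollifier of radius $r'-r$. By the mean value property, $U=V-\zeta*V+(D^m\zeta)*u$ in $B_r$. Hence
\[
|U|\le NM^xV+N(R-r)^{-d-2}\|u(t,\cdot)\|_{L_1(B_1)}\quad\text{in }B_r.
\]
The operators $M^x$ and $\cR_{ij}$ are bounded on $L_\sigma(\R^d,\mu(t,\cdot))$, uniformly in $t$. Integrating in $t$ and using \eqref{eq:finite}, we obtain
\begin{equation}\label{eq:U}
\|U\|_{(r)}\le N\|W\|_{(r')}+N(R-r)^{-d-2}J.
\end{equation}

\emph{Step 4: iteration.} Combine \eqref{eq:W} and \eqref{eq:U}, and fix $\varepsilon$ so small that
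\[
\|U\|_{(r)}\le2^{-d-5}\|U\|_{(R)}+N'(R-r)^{-d-4}J.
\]
Iterating along the radii $1-2^{-j-1}$, $j=0,\dots,n$, gives
\[
\|U\|_{(1/2)}\le2^{-(d+5)n}\|U\|_{(1)}+N'J\sum_{j\ge0}2^{-j}.
\]
By \eqref{eq:finite}, the first term tends to zero as $n\to\infty$. Since $\phi\le\mu$, this proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:B} and \ref{thm:D}]
Fix $1<\theta<\sigma<\min\{q_0,s,q\}$. Take $\varepsilon$ from Proposition \ref{prop:local}, and then $\delta,\kappa,N_0$ from Lemma \ref{lem:osc}. The lemma gives \eqref{eq:pointwise}, and the proposition gives both theorems.
\end{proof}

\section{Boundary mixed-norm Hessian estimates}\label{sec:boundary}

Let $m=2$ and let $u$ be as in Theorem \ref{thm:E}. Extend $u^d$ oddly in $x_d$, and extend $u^1,\dots,u^{d-1}$, $g$, and $F=f$ evenly. By \eqref{eq:Lions}, $u,Du,D^2u\in L_{q_0}(Q_1)$ and $\Div u=g$ in $Q_1$. So it remains only to verify \eqref{eq:pointwise} for the extension.

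For simple $b$, consider the scalar equation
\begin{equation}\label{eq:half}
\partial_tv-D_i(b^{ij}D_jv)=\Div h\quad\text{for }x_d>0,
\end{equation}
with either the Dirichlet condition $v=0$ or the conormal condition $b^{dj}D_jv+h^d=0$ on $\{x_d=0\}$. We quote the half-space theorem of Dong--Kim \cite{DK11} and its usual local form, as used in \cite[proof of Lemma 3.1]{DKP}.

\begin{lemma}\label{lem:half}
Let $1<\gamma<\infty$ and fix either boundary condition.
\begin{enumerate}
\item For $h\in L_\gamma((-1,0)\times\{x_d>0\})$, \eqref{eq:half} has a solution $v\in\cH^1_\gamma$ on that set with $\|Dv\|_{L_\gamma}\le N(d,\nu,\gamma)\|h\|_{L_\gamma}$.
\item If $v\in W^{0,1}_\gamma(Q_R^+)$ is a solution in $Q_R^+$ with $h=0$, and $r<R$, then $\|Dv\|_{L_\gamma(Q_r^+)}\le N(d,\nu,\gamma,r,R)\|v\|_{L_\gamma(Q_R^+)}$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:bosc}
Given $1<\theta\le q_0$ and $\varepsilon\in(0,1)$, there are $\delta$, $\kappa\ge2$, and $N_0$, depending only on $d,\nu,\theta,\varepsilon$, with the following property. Under Assumption \ref{as:bdry} $(\delta)$, the extended field satisfies \eqref{eq:osc} for every $Q=Q_r(t,x',0)$ with $\kappa r<R_0$ and $\kappa Q\subset Q_1$.
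\end{lemma}

\begin{proof}
Rescale so that $\kappa Q=Q_1$. Take $b$ from Assumption \ref{as:bdry}, and define $H$ and $\gamma$ as in the proof of Lemma \ref{lem:osc}. Then $P_bu+\nabla p=H$ in $Q_1^+$, and \eqref{eq:H} holds on $Q_1^+$. For $i<d$, replace $(b^{id},b^{di})$ by $(b^{id}+b^{di},0)$. This leaves $P_b$ unchanged, preserves \eqref{eq:elliptic} with $\nu/2$, and makes the conormal derivative equal to $b^{dd}D_d$.

For $k<l$, the function $\omega^{kl}$ solves \eqref{eq:half} in $Q_1^+$ with $h=H^ke_l-H^le_k$. If $l=d$, it satisfies the Dirichlet condition by \eqref{eq:Lions}. If $l<d$, it satisfies the conormal condition. To see this, test the equation over $Q_1^+$ with $(D_l\psi)e_k-(D_k\psi)e_l$ for any $\psi\in C_0^\infty(Q_1)$. The pressure drops out because $D_k$ and $D_l$ are tangential. The only boundary terms contain $D_du^k$ and $D_du^l$, which vanish.

By Lemma \ref{lem:half}(i), $\omega^{kl}=v_1+v$, where $\|Dv_1\|_{L_\gamma}\le N\|H\|_{L_\gamma(Q_1^+)}$ and $v$ solves the same problem in $Q_1^+$ with $h=0$. Extend $v_1$ and $v$ with the parity of $\omega^{kl}$, which is odd if $l=d$ and even otherwise. We claim that
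\begin{equation}\label{eq:claim}
\osc_QDv\le N\kappa^{-1/2}\|Dv\|_{L_\gamma(Q_1^+)}.
\end{equation}
Given this, \eqref{eq:split} holds with $\kappa^{-1/2}$ in place of $\kappa^{-1}$ and with norms over $Q_1^+$, and we conclude as before.

To prove \eqref{eq:claim}, normalize $\|Dv\|_{L_\gamma(Q_1^+)}=1$ and let $v_\alpha=D_{x'}^\alpha v$. Applying Lemma \ref{lem:half}(ii) repeatedly to tangential difference quotients, we see that each $v_\alpha$ solves the same problem as $v$, and that
\begin{equation}\label{eq:boot}
\|Dv_\alpha\|_{L_\beta(Q_\rho)}\le N_\alpha\quad\text{for all }\alpha
\end{equation}
with $\beta=\gamma$ and $\rho=1/2$. Move all terms containing a tangential derivative to the right side, subtract $\Delta_{x'}v_\alpha$ from both sides, and reflect. This gives
\[
(\partial_t-\Delta_{x'}-b^{dd}(t)D_{dd})v_\alpha=f_\alpha\ \text{ in }Q_\rho,\qquad |f_\alpha|\le N|DD_{x'}v_\alpha|.
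\]
Whenever \eqref{eq:boot} holds, Lemmas \ref{lem:heat} and \ref{lem:caloric}(ii) therefore split $v_\alpha$ in $Q_{\rho/2}$ into a function bounded in $W^{1,2}_\beta$ and a function with bounded Lipschitz gradient. By the parabolic Sobolev embedding, \eqref{eq:boot} then holds on $Q_{\rho/2}$ with any finite exponent $\beta_1$ satisfying $1/\beta_1>1/\beta-1/(d+2)$. After finitely many steps, $\beta\ge2(d+2)$. One more splitting bounds $Dv$ in $C^{1/4,1/2}(Q_{\rho_0})$ for some $\rho_0=\rho_0(d,\gamma)$. This proves \eqref{eq:claim} when $1/\kappa\le\rho_0$, and otherwise \eqref{eq:claim} is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:E}]
Fix $1<\theta<\sigma<\min\{q_0,s,q\}$ and take $\varepsilon$ from Proposition \ref{prop:local}. Let $\delta_0,\kappa_0$ be given by Lemma \ref{lem:osc} for $\varepsilon$. Put $c=2(2\kappa_0)^{d+2}$, and let $\delta_1,\kappa_1$ be given by Lemma \ref{lem:bosc} for $\varepsilon/c$. Set $\delta=\min\{\delta_0,\delta_1\}$ and $\kappa=3\kappa_0\kappa_1$.

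Let $Q=Q_r(t,x)$ satisfy $\kappa r<R_0$ and $\kappa Q\subset Q_1$. By symmetry, assume $x_d\ge0$. If $x_d\ge\kappa_0r$, then $\kappa_0Q\subset Q_1^+$, and Lemma \ref{lem:osc} gives \eqref{eq:pointwise}. Otherwise $Q\subset Q':=Q_{2\kappa_0r}(t,x',0)$ and $\kappa_1Q'\subset\kappa Q$. By \eqref{eq:subset}, $\osc_QW\le c\osc_{Q'}W$, so Lemma \ref{lem:bosc} gives \eqref{eq:pointwise} with a larger $N_0$. Proposition \ref{prop:local}, applied to the extended field, completes the proof.
\end{proof}

\end{document}
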